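\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[totalwidth=16.5cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{example}[Theorem]{Example}

\def\OO{{\mathcal O}}
\def\Sf{{\mathcal S}}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\def\CC{{\mathcal C}}
\def\RR{{\mathcal R}}
\def\O{{\mathrm O}}
\def\SO{{\mathrm{SO}}}
\def\GL{{\mathrm{GL}}}
\def\Diff{{\mathrm{Diff}}}
\def\Norm{{\mathrm{Norm}}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}

\begin{document}

\title{On the space of Seifert fibrations of a closed 3-orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Seifert fibrations of a closed orientable three-orbifold have been compared up to diffeomorphism by Mecchia and Seppi in the spherical case, and by Malech, Mecchia and Seppi in the remaining ones. Here we study the space of all these fibrations. For every closed orientable three-orbifold, we show that the components of this space are the isotopy classes and we determine their weak homotopy types; exactly ten types occur. For spherical orbifolds we count the fibrations both up to isotopy and up to diffeomorphism, and we list them when they are infinitely many. This reveals three families of multiple fibrations which are absent from the earlier classification.
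\end{abstract}

\maketitle

\section{Introduction}

The theory of \emph{Seifert fibrations} began with \cite{Sei33} and was extended to $3$-orbifolds by Bonahon and Siebenmann \cite{BS85}. A fibration is determined by its invariants up to \emph{equivalence}, that is, up to orientation-preserving diffeomorphism, but one orbifold may carry several fibrations. All $3$-orbifolds in this paper are closed, connected and oriented, unless they appear as covering spaces.

For the geometries $\H^2\times\R$, $\widetilde{SL_2}$ and $Nil$ the fibration is unique up to isotopy \cite[Theorem 2.15]{BMP03}. Mecchia and Seppi \cite{MS20} counted the fibrations of spherical orbifolds up to equivalence, and gave an algorithm to compare them when they are infinitely many. With Malech \cite{MMS23} they then treated, again up to equivalence, the geometries $\R^3$ and $S^2\times\R$ and the bad orbifolds.

A finer invariant of $\OO$ is the \emph{space} $\Sf(\OO)$ of all its Seifert fibrations. For manifolds, the fibrations equivalent to a given one are usually topologized as a coset space of the diffeomorphism group. The components are then contractible for Haken manifolds \cite{HKMR12} and for hyperbolic base orbifolds \cite{McS13}; the missing diffeomorphism groups of aspherical manifolds were computed in \cite{BK24}. Fibrations without exceptional fibers have been studied on $S^3$ in \cite{DFG25}, on $S^2\times S^1$ in \cite{WY24}, and on irreducible manifolds in \cite{Fan25}.

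In this paper we allow exceptional fibers and singular points, and we give $\Sf(\OO)$ the $C^\infty$ topology of line fields. Thus the invariants and the lengths of the fibers are not assumed to be locally bounded, and in fact they are not.

We begin with a spherical orbifold $S^3/G$, where $G<\SO(4)$. Let $L$ and $R$ be the two projections of the preimage of $G$ in $S^3\times S^3$, and let $L_K$ and $R_K$ be its intersections with the two factors. We write $C_n$, $D^*_{4n}$, $T^*$, $O^*$, $I^*$ for the cyclic, binary dihedral and binary polyhedral groups, a subscript being the order. Define
\[
n_{\rm iso}(L)=\begin{cases}0& L\cong T^*,O^*,I^*\\ 2& L\cong C_4\\ 3& L\cong D_8^*\\ 1&\text{otherwise,}\end{cases}
\qquad
n_{\rm eq}(L)=\begin{cases}0& L\cong T^*,O^*,I^*\\ 2& L\cong C_4\\ 2& L\cong D_8^*,\ L_K\neq L,\ G\text{ not abelian}\\ 1&\text{otherwise,}\end{cases}
\]
and similarly for $R$. We call $G$ \emph{toric} if it is conjugate into the group generated by the diagonal torus $\T<\mathrm U(2)$ and by $\sigma(z_1,z_2)=(\bar z_1,\bar z_2)$.

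The lift to $S^3$ of a fibration is equivalent to the orbit foliation $F_s$ of $(e^{\pm ipt}z_1,e^{iqt}z_2)$ for a unique $s=\pm p/q$, with $1\le p\le q$ coprime. We call $s$ the \emph{slope}. A fibration is \emph{linear} if its lift is tangent to a Killing field.

\begin{Theorem}\label{thm spherical}
Let $\OO=S^3/G$ be a spherical $3$-orbifold.
\begin{enumerate}
\item The slope is constant on each connected component of $\Sf(\OO)$. The fibrations of a given slope deformation retract, through ambient isotopies, onto the linear ones.
\item The fibrations of slope $1$ form $n_{\rm iso}(L)$ isotopy classes and $n_{\rm eq}(L)$ equivalence classes. The same holds for slope $-1$ with $R$ in place of $L$.
\item If $G$ is not toric, no other slope occurs. There are then at most \textbf{six} isotopy classes and at most \textbf{three} equivalence classes, and both bounds are attained.
\item If $G$ is toric, every slope occurs. The equivalence classes of slope different from $\pm1$, and their invariants, are those of Proposition \ref{prop toric}.
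\end{enumerate}
\end{Theorem}

The bound three is due to Mecchia and Seppi. However, the formula for the number of equivalence classes corrects \cite[Theorem 1.1]{MS20}. The three families of Table \ref{table missing} have three, three and two inequivalent fibrations, where that statement gives two, two and one. Part (4) provides the list that was left aside in \cite{MS20}; for lens spaces see \cite{GL18}.

Our second result makes no assumption on the geometry, and includes bad orbifolds.

\begin{Theorem}\label{thm general}
Let $\OO$ be a closed orientable $3$-orbifold. The connected components of $\Sf(\OO)$ are the isotopy classes of Seifert fibrations. They are weakly contractible, with the following exceptions.
\begin{enumerate}
\item If $\OO$ is spherical and $L$ or $R$ has order at most four, each component is homotopy equivalent to a point, $S^1$, $S^1\times S^1$, $S^2$, $\R P^2$ or the Grassmannian $\mathrm{Gr}_2(\R^4)$, as specified by Equation \eqref{eq linear} and Table \ref{table characters}.
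\item If $\OO=S^2\times S^1$, each component is weakly equivalent to $\Omega S^3$ or $S^2\times\Omega S^3$.
\item If $\OO$ is the $3$-sphere with a trivial two-component link of singularity index $2$, each component is weakly equivalent to $\Omega S^2$ or $S^1\times\Omega S^2$.
\end{enumerate}
All ten homotopy types occur.
\end{Theorem}

We do not attempt a general count of the components for flat, $S^2\times\R$ and bad orbifolds.

The proofs have two steps. We first show that in a connected family the lengths of the fibers vary continuously. We then uniformize a fibration in a canonical way, which reduces the problem to diffeomorphism groups. In the spherical case we rely on the equivariant Smale conjecture, proved by Chow and Li \cite{CL21} after \cite{Hat83,BK19}; its $\pi_0$-part for orbifolds is in \cite{MS19}.

Several tools are adapted from other settings. These are Ruelle's rotation number \cite{Rue85}, Seifert's displacement field \cite{Sei50}, the weighted coordinates of Sasakian geometry, the use of harmonic maps in \cite{EE69}, and the removal of the singular set as in \cite{CZ92}.

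\subsection*{Organization of the paper}
Section \ref{sec prelim} collects facts on fibrations and on diffeomorphism groups. Section \ref{sec families} deals with continuous families. We prove the first part of Theorem \ref{thm spherical} in Section \ref{sec linear} and the other parts in Section \ref{sec classification}. Section \ref{sec other} completes the proof of Theorem \ref{thm general}.

\section{Seifert fibered three-orbifolds and their diffeomorphisms}\label{sec prelim}

\subsection{The type of a fibration}\label{subsec type}
We identify a Seifert fibration with its tangent line field. Two fibrations are \emph{isotopic} if they differ by an element of the identity component of $\Diff(\OO)$.

A Seifert fibered orbifold is a quotient $\OO=M/G$, with $G$ finite and $M$ in one of the three classes below. See \cite{Dun88,BMP03} for good orbifolds and \cite[Theorem C]{MMS23} for bad ones. Then $\Sf(\OO)$ is the $G$-invariant part of $\Sf(M)$. In each class the fibers of any $F\in\Sf(M)$ can be coherently oriented, and we attach to $F$ a \emph{type}.

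\begin{itemize}
\item[(S)] $M=S^3$. Every smooth circle action without fixed points is conjugate to a linear one \cite{Sei33,Orl72}. The type is the slope.

\item[(P)] $M=B\times S^1$, where $B$ is $S^2$ or a bad orbifold $S^2(b_1,b_2)$, $1\le b_1<b_2$. Every fibration is the suspension of a rotation of $B$ of finite order \cite{GL18,MMS23}. The type is the angle $\theta\in[0,\pi]$ of this rotation.

\item[(A)] $M$ is a principal circle bundle over an oriented surface of positive genus. The generic fiber generates a normal infinite cyclic subgroup $\langle h\rangle$ of $\pi_1M$, whose quotient is the fundamental group of the flat or hyperbolic base \cite{Sco83}. The type is $\langle h\rangle$.
\end{itemize}

In class (A), if $M$ is the $3$-torus, the quotient by $\langle h\rangle$ is abelian, hence $\Z^2$, and we regard the type as a rational point of $\R P^2$. Otherwise $\langle h\rangle$ lies in the centre of $\pi_1M$, which is cyclic. It equals the centre because the quotient has no non-trivial finite normal subgroup. So in class (A) every fibration of $M$ is a circle bundle over an orientable surface.

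In all cases the types form a countable metric space.

\subsection{Generators}
Let $Y$ be a nowhere zero vector field tangent to $F\in\Sf(M)$. By the local models, the least period of the generic fibers extends to a smooth function on $M$, the \emph{period function} of $Y$. Given a metric $g$, the \emph{generator} $X(F,g)$ is the unit tangent field of $F$ multiplied by its period function. It is defined up to sign and generates an effective action of $\R/\Z$. We denote by $\bar g$ the average of $g$ under this action.

\begin{Lemma}\label{lemma periods}
Let $F_n\to F$ and $g_n\to g$. Let $Y_n$ be tangent to $F_n$ and converge to $X=X(F,g)$. If the period functions $P_n$ of $Y_n$ tend to $1$ uniformly, then $X(F_n,g_n)\to X$ in the $C^\infty$ topology.
\end{Lemma}

\begin{proof}
Let $\varphi^n$ be the flow of $Y_n$, and $u$ a local coordinate with $Xu=1$. Then $P_n(x)$ is the only solution $t$ near $1$ of $u(\varphi^n_t(x))=u(x)$. Hence $P_n\to1$ smoothly, by the implicit function theorem. The period function of the $g_n$-unit field is $\int_0^{P_n(x)}|Y_n|_{g_n}(\varphi^n_t(x))\,dt$, so it converges smoothly too.
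\end{proof}

\subsection{Diffeomorphisms of spherical orbifolds}
Let $g_0$ be the round metric of $S^3$.

\begin{Theorem}[{\cite[Corollary 1.1]{CL21}}]\label{thm CL}
For a finite group $G<\SO(4)$, the inclusion of the centralizer $\O(4)^G$ in the centralizer $\Diff(S^3)^G$ is a homotopy equivalence.
\end{Theorem}

\begin{Lemma}\label{lemma round}
Let $\mathcal M$ be the space of $G$-invariant metrics of curvature $1$ on $S^3$. There are $e_t(g)\in\Diff(S^3)^G$, continuous in $(t,g)\in[0,1]\times\mathcal M$, such that $e_0(g)=e_t(g_0)=\mathrm{id}$ and $e_1(g)^*g_0=g$.
\end{Lemma}

\begin{proof}
Fix an orthonormal frame at a point. Consider the isometry $(S^3,g)\to(S^3,g_0)$ which sends its $g$-orthonormalization to the frame itself. This isometry depends continuously on $g$, and it conjugates the action of $G$ to a representation $\rho_g:G\to\SO(4)$. Smoothly conjugate orthogonal actions on a sphere are orthogonally conjugate \cite{dR64}, so $\rho_g$ is conjugate to the inclusion. For $g'$ near $g$, the orthogonal polar factor of $\sum_\gamma\rho_g(\gamma)\rho_{g'}(\gamma)^{-1}$ conjugates $\rho_{g'}$ to $\rho_g$.

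Hence $f\mapsto f^*g_0$ is a principal $\O(4)^G$-bundle $\Diff(S^3)^G\to\mathcal M$. The base is weakly contractible by Theorem \ref{thm CL}. It is locally a retract of a metrizable Fr\'echet manifold, so it is contractible. Choose a section $e$ with $e(g_0)=\mathrm{id}$, and a homotopy $c_t$ with $c_0\equiv g_0$ and $c_1=\mathrm{id}$. Put $e_t(g)=e(c_t(g_0))^{-1}e(c_t(g))$.
\end{proof}

\subsection{Diffeomorphisms of singular orbifolds}
Let $N$ be a regular neighborhood of the singular set of $\OO$, and $Q$ the closure of its complement. If a component $c$ of the singular set is a circle, a two-dimensional torus $\T_c$ acts on its neighborhood by rotations along and around $c$. If $c$ has vertices, let $\T_c$ be trivial. A diffeomorphism is \emph{standard} if it acts on $N$ by an element of $\prod_c\T_c$. The \emph{trace} of a point $x$ under a path $f_t$ of diffeomorphisms is the curve $t\mapsto f_t(x)$.

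\begin{Proposition}\label{prop exterior}
Suppose that $N\neq\emptyset$ and that $Q$ is irreducible. Then $\pi_k\Diff(\OO)=0$ for $k\geq2$, and every loop based at the identity is homotopic to a standard one. A standard loop which is null-homotopic in one of the groups $\T_c$ is null-homotopic in $\Diff(\OO)$.
\end{Proposition}

\begin{proof}
Let $\mathcal H$ be the group of standard diffeomorphisms. We first deform a based map $S^k\to\Diff(\OO)$, $k\geq1$, into $\mathcal H$. We use the equivariant tubular neighborhood and isotopy extension theorems with parameters. By these, it suffices to deform the derivative at the vertices, then the restriction to the edges and circles, and then the normal derivative along them.
\begin{itemize}
\item At a vertex, the derivative lies in the identity component of the centralizer in $\GL_3(\R)$ of a non-cyclic finite rotation group. This is contractible.
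\item The diffeomorphisms of an edge relative to its ends form a contractible space. The normal derivative lies in a component of $\Omega Z$, where $Z\simeq S^1$ is the centralizer of the local group in $\GL_2^+(\R)$. This is contractible as well.
\item For a circle, the identity components of $\Diff(S^1)$ and of $C^\infty(S^1,Z)$ deformation retract onto the two rotation groups that make up $\T_c$.
\end{itemize}
Thus $\pi_k\mathcal H\to\pi_k\Diff(\OO)$ is onto.

The restriction $\mathcal H\to\prod_c\T_c$ is a fibration, with fiber weakly equivalent to $\Diff(Q\text{ rel }\partial Q)$. For a compact orientable irreducible $3$-manifold with non-empty boundary, this group has contractible components \cite{Hat76,Iva76,Hat83}. So $\pi_k\mathcal H=0$ for $k\ge2$, and $\pi_1\mathcal H$ injects into $\prod_c\pi_1\T_c$.

For the last statement we may assume that $N$ is disconnected. Then $Q$ is not a solid torus, so its boundary tori are incompressible. The traces of all points of $Q$ under a standard loop are freely homotopic. Hence, if the loop is trivial in one $\T_c$, it is trivial in all of them.
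\end{proof}

\section{Continuous families of fibrations}\label{sec families}

The type is not locally constant: the fibrations $F_{n/(n+1)}$ converge to the Hopf fibration $F_1$. The following is a sufficient substitute.

\begin{Theorem}\label{thm families}
The type is a continuous function on $\Sf(M)$, and hence it is constant on connected sets. On the fibrations of a fixed type, $\pm X(F,g)$ depends continuously on $(F,g)$.
\end{Theorem}

\begin{proof}
We use the notation of Lemma \ref{lemma periods}. We must show that the types converge, and that $P_n\to1$ when they all equal the type of $F$. All error terms are uniform on $M$. We shall use that a limit of orbits of $Y_n$ with periods $t_n\to t$ is an orbit of $X$ with period $t$, and that $t>0$.

\begin{case} The manifold $M$ is $S^3$. \end{case}

Reversing the orientation changes the sign of all slopes. We may therefore assume that $X=2\pi i(pz_1,qz_2)$. Let $\varepsilon_np_n/q_n$ be the slope of $F_n$.

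Orient the normal bundle of an oriented fibration by means of the orientation of $S^3$, and trivialize it. The linearized flow, followed for the time given by the period function, is a loop in $\GL_2^+(\R)$. Its degree does not depend on the parametrization. Since $S^3$ is simply connected, it does not depend on the trivialization either. The form $\omega=pz_1dz_2-qz_2dz_1$ trivializes the normal bundle of $X$, and the flow multiplies it by $e^{2\pi i(p+q)t}$. Hence the degree is $\pm(p+q)$ for every fibration of slope $\pm p/q$.

Identify the normal bundle of $Y_n$ with $X^\perp$ and trivialize it by $\omega$. The coefficients of the linearized equation of $Y_n$ converge uniformly to those of $X$. So the argument of any solution grows at rate $2\pi(p+q)+o(1)$, and
\begin{equation}\label{eq rotation}
\varepsilon_n(p_n+q_n)=P_n(x)\,(p+q+o(1))\qquad\text{for all }x.
\end{equation}
Thus $\varepsilon_n=1$ for large $n$, and $P_n\to1$ if the slope is constantly $p/q$.

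Let $\mu_n$ be the shortest period of an orbit of $Y_n$. The largest multiplicity of a fiber of $F_n$ is $q_n$, so \eqref{eq rotation} gives $1+p_n/q_n=\mu_n(p+q+o(1))$. Since $\liminf\mu_n\geq1/q$, we get $\liminf p_n/q_n\geq p/q$, which is enough if $p=q$. If $p<q$, the holonomy of the fiber $z_1=0$ is a non-trivial rotation. This orbit is then non-degenerate and persists, so $\limsup\mu_n\leq1/q$. Again $p_n/q_n\to p/q$.

\begin{case} The orbifold $M$ is $B\times S^1$ or the $3$-torus. \end{case}

On the $3$-torus take coordinates in which $X$ is constant. The homology class of the fiber of $F_n$ through $x$ is $P_n(x)(h+o(1))$, and both assertions follow.

On $B\times S^1$, a copy of $B$ which is a global section for $X$ is one for $Y_n$ too, and the return maps converge. The angle is read from the derivative of the return map at a fixed point, which we take to be a cone point if $B$ is bad. Hence the angles converge. If they are equal, the generic fibers of $F_n$ and $F$ are homologous. By averaging we find a closed $1$-form $\beta$ with $\beta(X)=1$. Integration over a generic fiber of $F_n$ gives
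\begin{equation}\label{eq closed form}
1=P_n(x)(1+o(1)).
\end{equation}

\begin{case} The manifold $M$ fibers over a surface of genus at least two. \end{case}

The cover $\widehat M$ associated with $\langle h\rangle$ is a principal bundle over $\H^2$. Take a connection form for $X$ on $M$ whose curvature is a constant multiple of the area form. The area form of $\H^2$ has the bounded primitive $dx/y$. Subtracting a multiple of it, we obtain a bounded closed form $\beta$ on $\widehat M$ with $\beta(X)=1$. The fibers of $F_n$ lift to closed curves in the class $\pm h$, and $\beta(Y_n)>0$. So \eqref{eq closed form} holds again.

\begin{case} The manifold $M$ is a non-trivial bundle over the torus. \end{case}

Now $F$ lifts to a principal bundle $\pi:\widehat M\to\R^2$. We omit the index $n$ and write $\varphi$ for the flow of $Y$. For $y$ near $x$, put $H(x,y)=\bar g(X,\exp_x^{-1}y)$. By the implicit function theorem there is a function $\vartheta$, tending smoothly to $1$, such that $x'=\varphi_{\vartheta(x)}(x)$ satisfies $H(x,x')=0$. Define
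\[
v(x)=\pi(x')-\pi(x),\qquad \pi'(x)=\frac1{\vartheta(x)}\int_0^{\vartheta(x)}\pi(\varphi_t(x))\,dt,\qquad w=Y\pi .
\]
The maps $v$, $w$ and $\pi'-\pi$ descend to $M$ and tend smoothly to zero. The distance from $x$ to $x'$ is $O(|v(x)|)$. Differentiating $H(x,x')=0$ along $Y$, and using that $H$ vanishes on the diagonal, we get $Y\vartheta=O(|v|)$. Therefore
\begin{align*}
\vartheta\,Y\pi'&=v+(Y\vartheta)\,(\pi(x')-\pi'(x))=v+o(|v|),\\
Yv&=(1+Y\vartheta)\,w(x')-w(x)=o(|v|).
\end{align*}

Suppose that $v$ never vanishes. The map $\pi'$ is a circle bundle whose fibers have bounded length and are tangent to a field $Y+O(|v|)$. The derivative of $v$ along this field is $o(|v|)$, so the direction of $v$ varies by $o(1)$ on each fiber. Composing $v$ with a section of $\pi'$, we obtain a nowhere zero vector field $V$ on $\R^2$.

A fiber of $F_n$ lifts to a closed curve in $\widehat M$. Its image under $\pi'$ is a closed immersed curve whose tangent makes an angle $o(1)$ with $V$. This curve contains a simple loop with at most one corner, of exterior angle $o(1)$. By the theorem of turning tangents, $V$ has index $\pm1$ along that loop. This is impossible.

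Hence $x'=x$ at some point, where $P\leq1+o(1)$. The function $P$ is continuous, and all its values in $(0,3/2]$ are $1+o(1)$. As $M$ is connected, $P\to1$ uniformly.
\end{proof}

\section{Linearization of spherical fibrations}\label{sec linear}

\subsection{A canonical round metric}

\begin{Proposition}\label{prop uniformization}
Fix a slope $s$. To each $F\in\Sf(S^3)$ of slope $s$ and each metric $g$ one can associate a metric $r(F,g)$ of curvature $1$ for which $F$ is linear, in such a way that:
\begin{itemize}
\item $r$ is continuous and commutes with orientation-preserving diffeomorphisms;
\item $r(F,g_0)=g_0$ if $F$ is linear for $g_0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Conjugating by a reflection, we may assume that $s=p/q>0$. The stabilizer $K_s$ of $F_s$ in $\SO(4)$ is generated by $\sigma$ and $\mathrm U(2)$ if $s=1$, and by $\sigma$ and $\T$ otherwise.

Let $X=X(F,g)$. Let $J$ be the rotation by a right angle of the $\bar g$-orthogonal plane $X^\perp$, with $(X,v,Jv)$ positive. It makes the base $\mathcal B$ a complex orbifold with underlying curve $\C P^1$. The space
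\[
V_k=\{f:S^3\to\C\ \mid\ Xf=2\pi ikf,\quad df(Jv)=i\,df(v)\ \text{ for }v\in X^\perp\}
\]
consists of the holomorphic sections of the $k$-th power of an orbifold line bundle $\lambda$ on $\mathcal B$. We give it the $L^2$ product of $\bar g$.

In coordinates which linearize $X$, the function $z_1$ is a smooth section of $\lambda^p$. Its only zero is transverse and positive, at a point $x_q$ of order $q$. Hence $\lambda^p$ differs from the holomorphic point bundle of $x_q$ by an ordinary line bundle of degree zero on $\C P^1$, which is trivial. So $V_p$ contains a section whose only zero is a simple zero, in the orbifold chart, at $x_q$. Dividing by this section shows that $\dim V_p=1$ if $q>1$, and $\dim V_p=2$ if $q=1$. The same holds with $p$ and $q$ exchanged. Moreover $\lambda^{pq}$ is an ordinary line bundle of degree one.

Call a pair of unit vectors $(f_1,f_2)\in V_p\times V_q$ \emph{admissible} if $p>1$, or if $p=1$ and $f_2\perp f_1^q$. Changing the sign of $X$ conjugates the spaces $V_k$. Thus the admissible pairs, for the two signs together, form one orbit of $K_s$.

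For an admissible pair, $f_1^q$ and $f_2^p$ are independent sections of $\lambda^{pq}$. So $f_1$ and $f_2$ have one simple zero each, at distinct points of orders $q$ and $p$, and $f_1^q/f_2^p:\mathcal B\to\C P^1$ is an isomorphism of the underlying curves. Define
\[
\Psi=(a^pf_1,a^qf_2):S^3\to S^3,
\]
where $a$ is the unique positive function for which $|\Psi|=1$. This map intertwines the action of $X$ with the linear action. It is bijective on orbits and preserves stabilizers, so it is bijective. The functions $z_1^q/z_2^p$, $z_1z_2^{-p/q}$ and $z_2z_1^{-q/p}$ are transverse coordinates for $F_s$, respectively away from the axes and near each axis. They pull back to transverse coordinates for $F$. Hence $\Psi$ is a diffeomorphism with $\Psi(F)=F_s$, and the coset $K_s\Psi$ is naturally attached to $(F,g)$.

This coset varies continuously. Indeed, the operator defining $V_k$ has injective symbol, and its coefficients are continuous in $(F,g)$ by Theorem \ref{thm families}. Suppose that $(F_n,g_n)\to(F,g)$. By elliptic estimates, any sequence of admissible pairs has a smoothly convergent subsequence, and the limit is admissible for $(F,g)$.

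Finally, let $K_s\Psi_0$ be the coset of $(F_s,g_0)$. By naturality $\Psi_0K_s\Psi_0^{-1}\subset K_s$. Equality holds because $K_s$ is a compact Lie group. Therefore $r(F,g)=(\Psi_0^{-1}\Psi)^*g_0$ is well defined, continuous and natural. We have $r(F_s,g_0)=g_0$, and every linear fibration of slope $s$ is an image of $F_s$ under $\SO(4)$.
\end{proof}

\subsection{The retraction}

\begin{proof}[Proof of Theorem \ref{thm spherical}(1)]
The first assertion is in Theorem \ref{thm families}. If $F$ is $G$-invariant, so is $r(F,g_0)$. The isotopy $e_t(r(F,g_0))$ of Lemma \ref{lemma round} descends to $\OO$, depends continuously on $F$, and takes $F$ to a linear fibration. It is constant if $F$ is already linear.
\end{proof}

\section{Classification up to isotopy and diffeomorphism}\label{sec classification}

\subsection{Invariant linear fibrations}
Regard $S^3$ as the unit quaternions $z_1+z_2j$, on which $(l,r)$ acts by $x\mapsto lxr^{-1}$. The Killing fields are $x\mapsto ax-xb$, with $a,b$ imaginary, and $(l,r)$ sends $(a,b)$ to $(lal^{-1},rbr^{-1})$. Such a field defines a fibration of slope $s$ exactly when
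\[
(|a|-|b|)/(|a|+|b|)=s .
\]
The fibration determines the field up to a constant factor.

A linear fibration is thus $G$-invariant if and only if $G$ multiplies $(a,b)$ by a character $\chi:G\to\{\pm1\}$. Let $E^+_\chi$ and $E^-_\chi$ be the $\chi$-eigenspaces in the variables $a$ and $b$. Write $\mathbb P$ for projective space and $S$ for the unit sphere. The space $\LL_s$ of linear fibrations of $\OO$ of slope $s$ is
\begin{equation}\label{eq linear}
\LL_{\pm1}=\bigsqcup_\chi\mathbb P(E^\pm_\chi),\qquad
\LL_s=\bigsqcup_\chi\big(S(E^+_\chi)\times S(E^-_\chi)\big)/\{\pm1\}\quad\text{for }|s|<1 .
\end{equation}
The non-zero spaces $E^+_\chi$ are read from the rotation group $L/\{\pm1\}$ and are listed in Table \ref{table characters}. The spaces $E_\chi^-$ depend on $R$ in the same way. For slope $\pm1$ compare \cite[Section 4]{MS20}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
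\hline
$L$ & trivial $\chi$ & non-trivial $\chi$ & $\LL_1$\\
\hline
$C_2$ & $3$ & -- & $\R P^2$\\
$C_4$ & $1$ & $2$ & a point and a circle\\
$C_{2n}$, $n\geq3$ & $1$ & -- & a point\\
$D^*_8$ & -- & $1,1,1$ & three points\\
$D^*_{4n}$, $n\geq3$ & -- & $1$ & a point\\
$T^*,O^*,I^*$ & -- & -- & empty\\
\hline
\end{tabular}
\medskip
\caption{Dimensions of the non-zero spaces $E^+_\chi$}\label{table characters}
\end{table}

We call $\chi$ \emph{shared} if both $E^+_\chi$ and $E^-_\chi$ are non-zero. The stabilizer of $F_s$ for $|s|<1$ is $\T\cup\T\sigma$, so $G$ is toric if and only if it has a shared character. The two dimensions are then, up to order, $(1,1)$, $(2,1)$, $(2,2)$, $(3,1)$ or $(3,3)$. They contribute to $\LL_s$ two points, $S^1$, $S^1\times S^1$, $S^2$ or $\mathrm{Gr}_2(\R^4)$ respectively.

\begin{Lemma}\label{lemma classes}
The isotopy classes of slope $s$ are connected components of $\Sf(\OO)$, and correspond to the components of $\LL_s$. The equivalence classes correspond to the orbits in $\LL_s$ of the normalizer $\Norm(G)$ of $G$ in $\SO(4)$.
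\end{Lemma}

\begin{proof}
If $\dim E^+_\chi\geq2$, the identity component of the centralizer of $L$ in $S^3$ is transitive on $S(E^+_\chi)$, and likewise for $R$. So each component of $\LL_s$ consists of isotopic fibrations. The first assertion now follows from Theorem \ref{thm spherical}(1).

An orientation-preserving diffeomorphism of $\OO$ lifts to a diffeomorphism $f$ normalizing $G$. The path $f\circ e_t(f^*g_0)^{-1}$ descends to $\OO$ and joins $f$ to an element of $\Norm(G)$. This gives the second assertion.
\end{proof}

\subsection{Finitely many fibrations}

\begin{proof}[Proof of Theorem \ref{thm spherical}(2) and (3)]
Table \ref{table characters} gives the number of isotopy classes. It also gives the number of equivalence classes unless $L=D_8^*=\{\pm1,\pm i,\pm j,\pm k\}$. In that case we must count the orbits of $\Norm(G)$ on the axes $i,j,k$.
\begin{itemize}
\item If $L_K=L$, then $O^*\times\{1\}$ normalizes $G$. There is one orbit.
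\item If $L_K\cong C_4$, say $L_K=\langle i\rangle$, then $G$ is not abelian and the axis $i$ is fixed. The element $(e^{i\pi/4},1)$ acts trivially on $L/L_K$, so it normalizes $G$. It exchanges $j$ and $k$, and there are two orbits.
\item If $L_K\subset\{\pm1\}$, then $R/R_K\cong L/L_K$ maps onto $\Z_2^2$. Hence $R$ is binary dihedral, and $L$ and $R$ induce the same three non-trivial characters of $G$.

Suppose first that $R\cong D_8^*$. Then $G$ is conjugate either to the group of diagonal matrices of $\SO(4)$, or to the stabilizer of a coordinate vector in that group. It is abelian, and a cyclic permutation of three coordinates permutes the three characters. There is one orbit.

Otherwise $G$ is not abelian and exactly one character is shared, so its axis is fixed. We may assume that $G=A\rtimes\langle\sigma\rangle$ with $A<\T$. Every $t\in\T$ with $t^2\in A$ normalizes $G$, since $t\sigma t^{-1}=t^2\sigma$. One such $t$ has left component $e^{i\pi/4}$, so there are two orbits.
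\end{itemize}
This proves (2).

If $G$ is not toric, \eqref{eq linear} shows that only the slopes $\pm1$ occur, which gives the bound six. Suppose that $n_{\rm eq}(L)=n_{\rm eq}(R)=2$. If $L\cong R\cong C_4$, the trivial character is shared. Otherwise $L/L_K\cong R/R_K$ is a non-trivial $2$-group, and each of its characters of order two is shared. In both cases $G$ is toric, which gives the bound three. The two examples below show that the bounds are attained.
\end{proof}

\begin{example}
For the group $D_8^*\times D_8^*$ the space $\Sf(\OO)$ has six contractible components, which form two equivalence classes. For the Poincar\'e sphere it is homotopy equivalent to $\R P^2$. If $|s|<1$, then $\LL_s$ is $\mathrm{Gr}_2(\R^4)$ for $S^3$, it is $S^2$ for the lens space $L(3,1)$, and it contains a torus component for $S^3/\langle\sigma\rangle$. For the last orbifold $\LL_1$ contains a circle component.
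\end{example}

\begin{example}
The fibration with $b=0$ has projection $x\mapsto x^{-1}ax$. An element $(l,r)$ of $G$ acts on its base by $y\mapsto\chi(l,r)\,ryr^{-1}$. If $G'<\O(3)$ is the resulting group, the quotient fibration has base $S^2/G'$. By the behaviour of the Euler number under coverings, $e=-|G|/|G'|^2$. Slope $-1$ is symmetric, with the opposite sign.

Take $L=D_8^*$ and $L_K=\langle i\rangle$, so that $|G|=2|R|$. Write $\bar R$ and $\bar R_K$ for the images in $\SO(3)$. The axis $i$ gives $G'=\bar R_K\cup-(\bar R\setminus\bar R_K)$, and the axis $j$ gives $G'=\bar R\times\{\pm1\}$. For the non-toric groups we obtain Table \ref{table missing}. The fibrations in one row have different Euler numbers, so they are inequivalent. These orbifolds and their mirror images must be added to the exceptions in \cite[Theorem 1.1]{MS20}, which we quote from the arXiv version.
\end{example}

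\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
$R/R_K$ & slope $1$, axis $i$ & slope $1$, axis $j$ & slope $-1$\\
\hline
$C_{4n}/C_{2n}$ & $D^2(n;)$, $-\frac2n$ \ ($n$ odd) & $D^2(2n;)$, $-\frac1{2n}$ & $S^2(2,2,2)$, $\frac n2$\\
$n\geq2$ & $\R P^2(n)$, $-\frac2n$ \ ($n$ even) & &\\
\hline
$D^*_{8n}/D^*_{4n}$ & $D^2(;2,2,n)$, $-\frac1n$ \ ($n$ odd) & $D^2(;2,2,2n)$, $-\frac1{4n}$ & $D^2(;2,2,2)$, $\frac n4$\\
$n\geq2$ & $D^2(2;n)$, $-\frac1n$ \ ($n$ even) & &\\
\hline
$O^*/T^*$ & $D^2(;2,3,3)$, $-\frac16$ & $D^2(;2,3,4)$, $-\frac1{24}$ & none\\
\hline
\end{tabular}
\medskip
\caption{Base orbifolds and Euler numbers for $(L,L_K)=(D_8^*,C_4)$. Cone points precede the semicolon and corner points follow it.}\label{table missing}
\end{table}

\subsection{Infinitely many fibrations}
Identify $\T$ with $\R^2/\Z^2$. A toric group is conjugate to $A$ or to $A\rtimes\langle\sigma\rangle$, where $A=\Lambda/\Z^2$ for a lattice $\Lambda\supset\Z^2$. Put $n=|A|$. For a primitive vector $h=(h_1,h_2)\in\Lambda$ with $h_1h_2\neq0$, let $F^h$ be the fibration of $S^3/G$ induced by the orbits of $\R h$. Every slope is obtained in this way. Choose $k\in\Lambda$ with $h_1k_2-h_2k_1=1/n$.

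\begin{Proposition}\label{prop toric}
If $G=A$, the base orbifold, the local invariants and the Euler number of $F^h$ are
\[
S^2(n|h_1|,n|h_2|),\qquad -\frac{k_1}{h_1},\ \frac{k_2}{h_2},\qquad -\frac1{nh_1h_2}.
\]
If $G=A\rtimes\langle\sigma\rangle$, the base is $D^2(;n|h_1|,n|h_2|)$, the local invariants are the same and the Euler number is halved.

For $|h_1|\neq|h_2|$, the fibrations $F^h$ and $F^{h'}$ are equivalent if and only if either $h'=\pm h$, or $h'=\pm(h_2,h_1)$ and $\Lambda$ is invariant under the exchange of coordinates.

Every fibration of slope different from $\pm1$ is equivalent to some $F^h$. For $\langle\sigma\rangle$ and $\langle\sigma,-1\rangle$, which are also conjugate into $\T$, one must take the two disjoint lists given by the two presentations.
\end{Proposition}

\begin{proof}
As in \cite{MS20}, a cone point has invariant $a/b$ if a generator of its local group turns the disk by $2\pi/b$ and the circle by $-2\pi a/b$. Assume $h_1>0$. Near the circle $z_2=0$ write $\arg z_1=2\pi x$, and take the coordinates $x/h_1\in\R/\Z$ and $w=z_2e^{-2\pi ih_2x/h_1}$. The fibers are the circles on which $w$ is constant. The local group is generated by $k$, which multiplies $w$ by $e^{2\pi i/(nh_1)}$ and adds $k_1/h_1$ to the first coordinate. This gives the first cone point, and the second is symmetric.

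The least positive multiple of $h$ in $\Z^2$ is some $mh$, and the fibration of $S^3$ has Euler number $-1/(m^2h_1h_2)$. The covering $S^3\to S^3/A$ has degree $m$ on the fibers and $n/m$ on the base, so it multiplies the Euler number by $m^2/n$. Finally, $\sigma$ acts on the base as a reflection fixing both poles.

By Lemma \ref{lemma classes}, equivalences are realized in $\Norm(G)$. Let $|h_1|\neq|h_2|$. An element of $\SO(4)$ taking $F^h$ to $F^{h'}$ preserves the pair of coordinate planes. So it acts on the Lie algebra of $\T$, up to sign, by the identity or by the exchange of coordinates. If it normalizes $G$, it preserves $\Lambda$. Conversely, $(z_1,z_2)\mapsto(z_2,z_1)$ normalizes $G$ whenever it preserves $\Lambda$.

The fibrations $F^h$ meet every component of $\LL_s$ which belongs to their character. If there is a second shared character, Table \ref{table characters} leaves two possibilities. Either $L\cong R\cong D^*_8$ and all three characters are shared, and we have seen that $\Norm(G)$ permutes them transitively. Or $L\cong R\cong C_4$ and $G$ is conjugate to $\langle\sigma\rangle$ or $\langle\sigma,-1\rangle$. Then the two characters give the two presentations, whose base orbifolds are different.
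\end{proof}

This completes the proof of Theorem \ref{thm spherical}, and of Theorem \ref{thm general} for spherical orbifolds.

\section{Non-spherical orbifolds}\label{sec other}

In this section $\widetilde\OO$ is the universal cover of $M$ in class (A), and the cyclic cover $B\times\R$ in class (P). We write $\OO=\widetilde\OO/\Gamma$. Let $\DD$ be the group of diffeomorphisms of $\widetilde\OO$ which commute with $\Gamma$. It is locally path connected, and its identity component $\DD_0$ covers that of $\Diff(\OO)$. We fix $F_*\in\Sf(\OO)$ and denote its connected component by $\Sf_*$. By Theorem \ref{thm families}, the type is constant and the generators vary continuously on $\Sf_*$.

\subsection{Aspherical orbifolds}

\begin{Lemma}\label{lemma aspherical}
In class (A), the group $\DD_0$ is weakly contractible.
\end{Lemma}

\begin{proof}
If $\OO$ is a manifold, then $\pi_k\Diff(\OO)=0$ for $k\geq2$, and a loop of diffeomorphisms with null-homotopic traces is null-homotopic. This is due to \cite{Hat76,Iva76,Hat83} for Haken manifolds, and to \cite{McS13,BK24} for the others. The claim follows.

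Otherwise, the singular set lifts to a union of properly embedded lines in $\widetilde\OO\cong\R^3$, because by Smith theory each element of prime order fixes one such line. A sphere missing these lines bounds a ball missing them. So $Q$ has an irreducible cover, and Proposition \ref{prop exterior} applies.

It remains to consider a standard loop in $\DD_0$ when the singular set consists of circles. Let $\ell$ be a line covering a circle $c$. The loop acts on a tube around $\ell$ with total translation zero. Its total rotation is the linking number with $\ell$ of the trace of any point outside $\ell$. Since $\Gamma$ is not virtually cyclic, there is a second line $\gamma\ell\neq\ell$, and the traces in its tube do not link $\ell$. Hence the loop is trivial in $\T_c$.
\end{proof}

\begin{Proposition}
In class (A), $\Sf_*$ is an isotopy class and a retract of $\DD_0$. In particular it is weakly contractible.
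\end{Proposition}

\begin{proof}
Fix a $G$-invariant metric $g$ on $M$, and a $G$-invariant metric of constant curvature on the base surface of $F_*$. The flow of $X(F_*,g)$ gives coordinates $\widetilde\OO=W\times\R$, with $W=\R^2$ or $\H^2$, in which $F_*$ is vertical and
\[
\gamma(w,t)=(\bar\gamma w,\ \varepsilon(\gamma)t+c_\gamma(w)),\qquad h(w,t)=(w,t+1).
\]
Here $\bar\gamma$ is an isometry and $\gamma h\gamma^{-1}=h^{\varepsilon(\gamma)}$.

Let $F\in\Sf_*$, and let $\varphi$ be the lifted flow of $X(F,g)$, with $\varphi_1=h$. Rescale $\bar g$ along $F$ so that the generator has length one. Let $p_F:\widetilde\OO\to W$ be the $\pi_1M$-equivariant map which is harmonic for this metric. If $W=\R^2$, we normalize it so that its difference from the first projection has $g$-mean zero on $M$. The map $p_F$ is unique and depends continuously on the metric, by Hodge theory for $\R^2$ and by \cite{Har67,EL81} for $\H^2$. By uniqueness it is $\Gamma$-equivariant.

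The projection of $F$ is a Riemannian submersion with geodesic fibers. So $p_F$ is the lift of a harmonic homotopy equivalence from the base surface of $F$ to that of $F_*$. This is a diffeomorphism: see \cite{SY78} in higher genus, while on a torus non-zero harmonic $1$-forms have no zeros.

Choose a compactly supported smooth function $\eta$ on $\widetilde\OO$ with $\sum_\gamma\eta\circ\gamma=1$, and put
\[
u_1(x)=\sum_{\gamma\in\Gamma}\eta(\gamma x)\,\mathrm{pr}_\R\big(\gamma^{-1}(p_F(\gamma x),0)\big),\qquad
u_F(x)=\int_0^1\big(u_1(\varphi_t(x))-t\big)\,dt .
\]
The map $(p_F,u_1)$ commutes with $\Gamma$, because $\Gamma$ acts affinely on the vertical lines. In particular the integrand has period one. Since $\gamma\varphi_t=\varphi_{\varepsilon(\gamma)t}\gamma$, it follows that $\Psi_F=(p_F,u_F)$ commutes with $\Gamma$, and that $u_F\circ\varphi_t=u_F+t$. So $\Psi_F$ is a map of principal $\R$-bundles covering a diffeomorphism. Hence $\Psi_F\in\DD$ and $\Psi_F(F)=F_*$.

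The continuous map $F\mapsto\Psi_F^{-1}\Psi_{F_*}$ sends $\Sf_*$ into $\DD_0$, and $f\mapsto f(F_*)$ is a left inverse.
\end{proof}

\subsection{Geometry $S^2\times\R$ and bad orbifolds}
Regard $B$ conformally as the unit sphere. If $B$ is bad, we place the point of order $b_2$ at the north pole and that of order $b_1$ at the south pole. Let $\O(B)$ be $\O(3)$ if $B=S^2$, and the stabilizer $\O(2)$ of the north pole otherwise. Let $\delta$ generate the deck group of $\widetilde\OO\to M$.

Take $F\in\Sf(\OO)$ and a $G$-invariant metric $g$. Let $\beta$ be the $\bar g$-harmonic $1$-form on $M$ with period $1$ on $\delta$. It is invariant under the flow, so $\beta(X)$ is constant. This constant is not zero, since the fibers are non-trivial in real homology.

The leaf space of $F$ in $\widetilde\OO$ inherits a metric from $\bar g$. We identify it conformally with $B$ so that its area measure has centre of mass at the origin \cite{DE86}. If there are two cone points, we require only that the centre of mass have height zero. This identification is unique up to $\O(B)$. Together with a primitive of $\beta$, it gives a diffeomorphism
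\[
\Psi_{F,g}:\widetilde\OO\to B\times\R
\]
which makes $F$ vertical, and which we take to be orientation-preserving.

By uniqueness, $\Psi_{F,g}$ conjugates the action of $\Gamma$ to a product action $(\rho_F,\tau)$, with $\rho_F:\Gamma\to\O(B)$. The proper isometric action $\tau$ on $\R$ is determined, up to a translation, by $\tau(\delta)t=t+1$. We choose the primitive so that $\tau$ is always the same. Then $\Psi_{F,g}$ is unique up to the group $K$, which is $\SO(B)\times\R$ if $\tau(\Gamma)$ is cyclic and $\SO(B)$ if it is dihedral.

For a fixed type, the coset $K\Psi_{F,g}$ is continuous in $(F,g)$. Indeed, a global section identifies nearby leaf spaces. Normalized conformal maps depend continuously on the metric by \cite{AB60}, and do so in the $C^\infty$ topology by elliptic regularity in the orbifold charts.

From now on we identify $\widetilde\OO$ with $B\times\R$ by $\Psi_{F_*,g}$. We write $\rho=\rho_{F_*}$ and $K_\rho=K\cap\DD$.

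\begin{Lemma}\label{lemma retract}
In class (P), $\Sf_*$ is an isotopy class and a retract of the base component of $K_\rho\backslash\DD$.
\end{Lemma}

\begin{proof}
For a fixed type, the representations $\rho_F$ factor through a fixed finite quotient of $\Gamma$. By the averaging used in Lemma \ref{lemma round}, nearby ones are conjugate by elements close to the identity. So for $F\in\Sf_*$ we can arrange that $\rho_F=\rho$. This gives a continuous map $F\mapsto K_\rho\Psi_{F,g}\in K_\rho\backslash\DD$, with left inverse $K_\rho f\mapsto f^{-1}(F_*)$. Its image lies in the base component, which is the image of $\DD_0$.
\end{proof}

\setcounter{case}{0}
\begin{case} The orbifold $B$ is bad, or $\tau$ is not injective. \end{case}

We show that $\Sf_*$ is weakly contractible. The singular set of $\OO$ lifts to a non-empty union of vertical lines $\{x\}\times\R$, and possibly some horizontal great circles. The complement of the lines is irreducible. Each circle either meets one of the lines or is essential in their complement, so it lies in no ball of that complement. Hence Proposition \ref{prop exterior} applies, and $\pi_k\DD=0$ for $k\geq2$.

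Let $f_t$ be a path in $\DD$ from the identity to an element of $K_\rho$. It preserves each singular line $\{x\}\times\R$. Its normal derivative there is a path from the identity to a rotation, with a total angle $a(x)\in\R$. By equivariance,
\[
a(\rho(\gamma)x)=\det\rho(\gamma)\,a(x).
\]
If $B=S^2$, then $a(x)=-a(y)$ for any two distinct singular lines. Indeed, both sides measure the winding of the traces in the complement of the two lines, and this winding does not depend on the point.

Fix $x$, and suppose that $a(x)\neq0$. If $B$ is bad, then $\det\rho=1$. If $B=S^2$, the only singular lines lie over $\pm x$, and $\rho(\gamma)x=\det\rho(\gamma)\,x$ for all $\gamma$. In both situations $K_\rho$ contains the rotations about $x$. So, whatever the value of $a(x)$, some path in $K_\rho$ has the same endpoints and the same angle as $f_t$.

The two paths differ by a loop in $\DD$ with $a(x)=0$. Once made standard, this loop has zero total rotation and translation along $\{x\}\times\R$. By Proposition \ref{prop exterior} it is null-homotopic. Thus $\pi_1(\DD,K_\rho)$ is trivial. The identity component of $K_\rho$ is abelian, hence aspherical, and the angle $a(x)$ shows that $\pi_1K_\rho\to\pi_1\DD$ is injective. The exact sequence of $\DD\to K_\rho\backslash\DD$ and Lemma \ref{lemma retract} conclude this case.

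\begin{case} The orbifold $B$ is $S^2$ and $\tau$ is injective. \end{case}

We may choose $M$ so that $\delta$ generates the translations of $\Gamma$. If $\Gamma$ is cyclic, then $\OO=S^2\times S^1$. Otherwise $\delta=\gamma_1\gamma_2$, where each $\gamma_i$ is an involution and $\rho(\gamma_i)$ is the antipodal map or a reflection. Then $\OO$ is the connected sum of two orbifolds, each of them accordingly $\R P^3$ or $S^3/\langle\sigma\rangle$.

Let $\CC$ be the space of $\Gamma$-invariant metrics on $\widetilde\OO$ which are isometric to the round cylinder, with $\delta$ translating by one.

\begin{Lemma}\label{lemma cylinder}
The space $\CC$ is weakly contractible.
\end{Lemma}

\begin{proof}
On $S^2\times S^1$, the metrics locally isometric to the round cylinder form a contractible space \cite[Theorem 1.2]{BK19}. It retracts onto $\CC$ by rescaling the parallel direction.

In the dihedral case, each metric determines a sphere in the regular part of $\OO$, halfway between the two reflection levels. In a connected sum of two orientable irreducible $3$-manifolds, other than spheres and balls, the space of essential embedded spheres is weakly contractible; see \cite{Hat81} and also \cite{BBS24}. By isotopy extension, $\CC$ is therefore weakly equivalent to the subspace of metrics with a given middle sphere. The round metrics on this sphere form a contractible space, and so do its tubular neighborhoods. So we may also fix the metric near the sphere.

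We are left with a product $\CC_1\times\CC_2$. Here $\CC_i$ consists of the metrics on $S^2\times I$ which equal the product metric near the boundary, and which are isometric to it equivariantly for the involution $\iota=(\rho(\gamma_i),-1)$.

Identify the interior of $S^2\times I$ with $S^3\setminus\{\pm y\}$ by latitudes, so that $\iota\in\SO(4)$. Put $\Delta=\Diff(S^3)^{\langle\iota\rangle}$ and $Z=\O(4)^{\langle\iota\rangle}$. The orbit $Zy=\{x\mid\iota x=-x\}$ is a deformation retract of the orbit $\Delta y=\{x\mid\iota x\neq x\}$. By Theorem \ref{thm CL}, the inclusion of stabilizers $Z_y\to\Delta_y$ is then a weak equivalence. By linearization at $y$, the group $\Delta_y$ is weakly equivalent to its subgroup $\Delta'$ of maps which are orthogonal near $y$. Pulling back the product metric identifies $\CC_i$ with $Z_y\backslash\Delta'$, which is thus weakly contractible.
\end{proof}

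Fix a type $\theta$, and let $\CC_\theta\subset\CC$ consist of the metrics for which $\delta$ rotates the sphere by $\theta$. The parallel line field $V(g)$ of $g\in\CC_\theta$ is a fibration of type $\theta$. Conversely, let $r(F,g)\in\CC_\theta$ be the pull-back of the product metric by $\Psi_{F,g}$. Then $V(r(F,g))=F$, and $r(V(g),g)=g$ for $g\in\CC_\theta$. Since the invariant metrics form a convex set, $V$ is a homotopy equivalence from $\CC_\theta$ to the space of fibrations of type $\theta$.

Let $\RR$ be the component of $\rho$ in $\mathrm{Hom}(\Gamma,\O(3))$, and $\RR_\theta$ the subset where $\delta$ has angle $\theta$. Let $\mathcal E$ be the space of orientation-preserving diffeomorphisms of $S^2\times\R$ which conjugate $(\rho,\tau)$ to $(\rho',\tau)$ for some $\rho'\in\RR$. It is a principal $K$-bundle over $\CC$.

The holonomy map $\mathcal E\to\RR$ is a fiber bundle. To see this, take a compactly supported smooth function $\eta$ on $\R$ with $\sum_\gamma\eta\circ\tau(\gamma)=1$. For $\rho''$ near $\rho'$, let $U(t)$ be the orthogonal polar factor of
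\[
\sum_{\gamma\in\Gamma}\eta(\tau(\gamma)t)\,\rho''(\gamma)^{-1}\rho'(\gamma).
\]
Then $(x,t)\mapsto(U(t)x,t)$ conjugates $(\rho',\tau)$ to $(\rho'',\tau)$, which gives local trivializations.

Let $\mathcal P$ be the space of pairs formed by an element of $\mathcal E$ and a path in $\RR$ from its holonomy to $\RR_\theta$. Constant paths embed the preimage of $\RR_\theta$ in $\mathcal P$, by a $K$-equivariant weak equivalence. So $\CC_\theta$ is weakly equivalent to $K\backslash\mathcal P$, which fibers over $\CC$. By Lemma \ref{lemma cylinder}, the fibrations of type $\theta$ therefore have the weak homotopy type of the space of paths in $\RR$ from $\rho$ to $\RR_\theta$. There are three possibilities.
\begin{itemize}
\item If some $\rho(\gamma_i)$ is antipodal, $\RR$ is a single conjugacy class. Then $\RR_\theta=\RR$ for the only type that occurs, and the path space is contractible.
\item If $\OO=S^2\times S^1$, then $\RR=\SO(3)=\R P^3$, and $\RR_\theta$ is the metric sphere of radius $\theta/2$ about the identity.
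\item If both $\rho(\gamma_i)$ are reflections, $\OO$ is the orbifold of Theorem \ref{thm general}(3) and $\RR=\R P^2\times\R P^2$. The pair $(\RR,\RR_\theta)$ fibers over the first factor, so the path space can be computed in a fiber. There $\RR_\theta$ is a metric sphere of radius $\theta/2$ in $\R P^2$.
\end{itemize}
In the last two situations we lift the paths to $S^m$, with $m=3$ or $m=2$. The preimage of the metric sphere consists of two points if $\theta=0$, of two copies of $S^{m-1}$ if $0<\theta<\pi$, and of one copy if $\theta=\pi$. Each of these is null-homotopic in $S^m$. Hence there are two components $\Omega S^m$ for $\theta=0$, which for $m=3$ agrees with \cite{WY24}. All the other components are weakly equivalent to $S^{m-1}\times\Omega S^m$. This completes the proof of Theorem \ref{thm general}.

\end{document}
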